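\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\VV}{\mathcal V}
\newcommand{\rt}{\operatorname{rt}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\lsp}{\operatorname{span}}
\newcommand{\clsp}{\operatorname{\overline{span}}}

\begin{document}

\title[Induction-in-stages]{Square-integrable operators and induction-in-stages for crossed products by homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a coaction $\delta$ of a locally compact group $G$ on a $C^*$-algebra $B$, and give a short proof of the induction-in-stages theorem of an Huef, Kaliszewski, Raeburn and Williams for the crossed products $B\rtimes_{\delta,r}(G/H)$. One estimate shows that the inducing bimodule is densely spanned by $BC_c(G/H)$ and also by $C_c(G/H)B$. The theorem then follows from Weil's integration formula and the identity $C_c(G/H)C_c(G/K)=C_c(G/H)$. The proof starts from the definition of the crossed product, and needs neither the theory of proper actions nor Mansfield's approximation lemmas.
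\end{abstract}


\maketitle

\section{Introduction}

Suppose that $\delta$ is a normal coaction of a locally compact group $G$ on a $C^*$-algebra $B$. Each closed subgroup $H$ of $G$ determines a subalgebra $B\rtimes_{\delta,r}(G/H)$ of $M(B\rtimes_\delta G)$, the crossed product by the homogeneous space \cite{ekr}. When $H$ is normal in a larger closed subgroup $K$, an Huef, Kaliszewski, Raeburn and Williams constructed a bimodule $Z_{G/K}^{G/H}(B,\delta)$ which induces representations from $B\rtimes_{\delta,r}(G/K)$ to $B\rtimes_{\delta,r}(G/H)$. Their main theorem \cite[Theorem~7.3]{hkrw} says that
\[
\Ind_{G/K}^{G/H}\big(\Ind_{G/L}^{G/K}\pi\big)\ \text{ is unitarily equivalent to }\ \Ind_{G/L}^{G/H}\pi
\]
whenever $H\subset K\subset L$ and both $H$ and $K$ are normal in $L$. For normal subgroups of $G$ the induction process is Mansfield's \cite{man}, and the theorem is due to Kaliszewski, Quigg and Raeburn \cite[Corollary~4.2]{kqrold}.

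The proof in \cite{hkrw} has several layers. Mansfield's approximation lemmas identify $B\rtimes_{\delta,r}(G/H)$ as a generalised fixed-point algebra \cite{hrman,kqrproper}. Such algebras can be formed in stages \cite[Theorem~4.5]{hkrw}. So can Rieffel's bimodules \cite[Theorem~4.6]{hkrw}, by an argument which depends on his Morita equivalence for proper saturated actions \cite{proper,integrable}. A comparison of threefold iterated fixed-point algebras then gives the theorem. Buss and Echterhoff have since given another treatment of iterated fixed-point algebras, which covers the universal ones too and is based on Green's twisted crossed products \cite[\S3]{be}.

Here we replace these layers by one commutation relation (Proposition~\ref{prop-commute}). It says that, in the norm of the inducing bimodule, $BC_c(G/H)$ and $C_c(G/H)B$ have the same closed span. For the pair $\{e\}\subset G$ this is the nondegeneracy of $\delta$ in disguise, and a convolution estimate transfers it to the other pairs. When we multiply two bimodules, we can therefore move both copies of $B$ to the outside, and it only remains to multiply scalar functions.

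Several ideas in the proof are borrowed. The closest earlier argument is that of \cite[Theorem~4.1]{kqrold}, which is carried out in Mansfield's dense subalgebras. The multiplication map, the use of Weil's formula and the use of a cut-off function to get dense range all appear there, and the first two appear again in \cite{hkrw}. Our commutation relation does the job of Mansfield's approximate commutation of $C_c(G)$ with compactly supported elements of $B$. Square-integrable elements and the operators $T_x$ are familiar from \cite{meyer,integrable}, and Lemma~\ref{lem-base} is related to Quigg's recovery of $B$ by averaging \cite{quigg}. Computing with closed spans and a multiplicative unitary is standard for quantum groups \cite{bs,mrw}, and Vaes has used that technique to simplify imprimitivity theorems \cite{vaes}. Our contribution is the estimate \eqref{eq-estimate}, and the observation that it makes the rest of the machinery unnecessary for this theorem.

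We set up notation and recall the definition of the induction process in \S\ref{sec-prelim}. In \S\ref{sec-si} we introduce the spaces of operators in which we compute, and in \S\ref{sec-commute} we prove the commutation relation. In \S\ref{sec-stages} we identify the bimodules of \cite{hkrw} and prove the theorem. The argument asks only that the quotients $K/H$ and $L/K$ have invariant measures, so we work in that generality.

\section{Preliminaries}\label{sec-prelim}

\subsection{Coactions}
As in \cite{hkrw}, a coaction $\delta:B\to M(B\otimes C^*(G))$ is always nondegenerate, which means that
\begin{equation}\label{eq-nondeg}
\clsp\delta(B)(1\otimes C^*(G))=B\otimes C^*(G).
\end{equation}
We need only the defining properties of the crossed product $(B\rtimes_\delta G,j_B,j_G)$ \cite[Appendix~A]{enchilada}. The homomorphisms $j_B$ and $j_G$ of $B$ and $C_0(G)$ into $M(B\rtimes_\delta G)$ are nondegenerate, and satisfy the covariance relation
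\[
(j_B\otimes\id)(\delta(b))=\Ad\big((j_G\otimes\id)(w_G)\big)(j_B(b)\otimes1),
\]
where $w_G\in M(C_0(G)\otimes C^*(G))$ is the function $s\mapsto s$. The dual action $\hat\delta$ fixes each $j_B(b)$, and $\hat\delta_t(j_G(f))=j_G(\rt_t(f))$, where $\rt_t(f)(s)=f(st)$.

We represent $B\rtimes_\delta G$ faithfully and nondegenerately on a Hilbert space $\HH$ on which $\hat\delta$ is implemented by a unitary representation $U$ of $G$. (The regular covariant representation induced from a faithful nondegenerate representation will do.) Then $M(B\rtimes_\delta G)$ is an algebra of operators on $\HH$. We suppress $j_B$ and $j_G$, and set $\alpha_t:=\Ad U_t$ on all bounded operators, so that
\[
\alpha_t(b)=b\quad\text{and}\quad\alpha_t(f)=\rt_t(f)\quad\text{for $b\in B$ and $f\in C_b(G)$.}
\]
Let $\lambda$ be the left regular representation. The unitary $W:=(j_G\otimes\lambda)(w_G)$ on $\HH\otimes L^2(G)$ is characterised by
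\begin{equation}\label{eq-W}
\big(W^*(v\otimes\xi)\mid w\otimes\eta\big)=(f_{\xi,\eta}v\mid w),\quad\text{where } f_{\xi,\eta}(s):=(\lambda_s^*\xi\mid\eta).
\end{equation}
With $\delta_\lambda:=(j_B\otimes\lambda)\circ\delta$, covariance gives
\begin{equation}\label{eq-cov}
(b\otimes1)W^*=W^*\delta_\lambda(b)\quad\text{for $b\in B$.}
\end{equation}

\subsection{Integration}
We fix a left Haar measure on each closed subgroup of $G$, giving $\{e\}$ mass $1$. We call a pair $H\subset K$ of closed subgroups \emph{admissible} if $K/H$ has a nonzero $K$-invariant Radon measure. This holds when $H$ is normal in $K$. We use two standard facts \cite[\S2.6]{folland-aha}: the invariant measure can be scaled so that Weil's formula
\[
\int_Kg(k)\,dk=\int_{K/H}\int_Hg(kh)\,dh\,d(kH)
\]
holds for $g\in C_c(K)$, and averaging over $H$ maps $C_c(G)$ onto $C_c(G/H)$. The map $P=P_{K/H}$ defined by
\[
P(f)(s):=\int_{K/H}f(sk)\,d(kH)
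\]
takes the $H$-average of $g\in C_c(G)$ to its $K$-average, and hence maps $C_c(G/H)$ onto $C_c(G/K)$. If $H\subset K$ and $K\subset L$ are admissible, then so is $H\subset L$, because admissibility means that the modular functions agree on the smaller group. Writing $F\in C_c(L/H)$ as an $H$-average then gives
\begin{equation}\label{eq-weil}
\int_{L/H}F(lH)\,d(lH)=\int_{L/K}\int_{K/H}F(lkH)\,d(kH)\,d(lK).
\end{equation}

Radon integrals preserve suprema of increasing nets of nonnegative lower semicontinuous functions \cite[Proposition~7.12]{folland-ra}. So \eqref{eq-weil} and Tonelli's theorem hold for all nonnegative continuous integrands, without countability hypotheses. Integrals of operators are taken in the weak operator topology. For each $v\in\HH$ there is a finite Radon measure $\mu_v$ on $G$ such that $(fv\mid v)=\int f\,d\mu_v$ for $f\in C_b(G)$. Thus when the operators being integrated are functions on $G$, Fubini's theorem lets us evaluate the integral pointwise.

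\subsection{The induction process}\label{sec-def}
We abbreviate
\[
B_H:=B\rtimes_{\delta,r}(G/H)=\clsp BC_0(G/H).
\]
This is a $C^*$-algebra (see Remark~\ref{rem-algebra}). It acts nondegenerately on $B\rtimes_\delta G$ because $B$ and $C_0(G/H)$ do, so the canonical embedding of $M(B_H)$ in $M(B\rtimes_\delta G)$ is for us an inclusion of algebras of operators on $\HH$.

Suppose that $H$ is normal in $K$. The bimodule $Z_{G/K}^{G/H}(B,\delta)$ of \cite[\S7]{hkrw} is Rieffel's bimodule for the action of $K/H$ on $B_H$. Explicitly, let
\[
D:=\lsp C_c(G/H)B_HC_c(G/H),
\]
and for $z\in D$ let $E(z)\in M(B_H)$ be determined by
\begin{equation}\label{eq-E}
\omega(E(z))=\int_{K/H}\omega(\alpha_k(z))\,d(kH)\quad\text{for $\omega\in B_H^*$.}
\end{equation}
Then $Z_{G/K}^{G/H}(B,\delta)$ is the completion of $D$ in the inner product $E(x^*y)$. The left action of $B_H$ and the right action of $\overline{E(D)}$ are given by multiplication, extended by continuity. The coefficient algebra $\overline{E(D)}$ is identified with $B_K$ by means of the canonical embedding; we will prove afresh in Proposition~\ref{prop-module} that these two algebras are equal. Finally, $\Ind_{G/K}^{G/H}\pi$ is the representation of $B_H$ on $Z_{G/K}^{G/H}(B,\delta)\otimes_{B_K}\HH_\pi$, as in \cite[\S2.4]{tfb}. A different Haar measure on $K/H$ rescales the inner product and gives an isomorphic bimodule.

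\section{Square-integrable operators}\label{sec-si}

Let $H\subset K$ be admissible. We write $N_{K/H}$ for the space of operators $x$ in the commutant $U(H)'$ for which
\[
(T_xv)(kH):=\alpha_k(x)v
\]
defines a bounded operator $T_x:\HH\to L^2(K/H,\HH)$. For $x,y\in N_{K/H}$ we set
\[
\|x\|_{K/H}:=\|T_x\|\quad\text{and}\quad
\langle x,y\rangle_{K/H}:=T_x^*T_y=\int_{K/H}\alpha_k(x^*y)\,d(kH).
\]
The first formula defines a norm because each $T_xv$ is continuous, and $\langle x,y\rangle_{K/H}$ belongs to $U(K)'$ because the measure is invariant. For $a\in U(H)'$ and $d\in U(K)'$ we have $\alpha_k(axd)v=\alpha_k(a)\alpha_k(x)dv$. Thus $N_{K/H}$ is a $U(H)'$\,--\,$U(K)'$ bimodule in which
\begin{equation}\label{eq-bimod}
\|axd\|_{K/H}\leq\|a\|\,\|x\|_{K/H}\|d\|\quad\text{and}\quad
\langle ax,yd\rangle_{K/H}=\langle x,a^*y\rangle_{K/H}\,d.
\end{equation}
Integrating pointwise shows that $C_c(G/H)\subset N_{K/H}$, with
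\begin{equation}\label{eq-scalar}
\langle f,g\rangle_{K/H}=P(\bar fg)\quad\text{for $f,g\in C_c(G/H)$.}
\end{equation}
We denote the closed span of a subset $S$ in the normed space $N_{K/H}$ by $[S]_{K/H}$, or by $[S]$ if the pair is clear, and reserve $\clsp$ for the operator norm. For the pair $\{e\}\subset G$ we use the subscript $G$.

\begin{lemma}\label{lem-product}
Suppose that $H\subset K$ and $K\subset L$ are admissible, $x,x'\in N_{K/H}$ and $y,y'\in N_{L/K}$. Then $xy\in N_{L/H}$, $\|xy\|_{L/H}\leq\|x\|_{K/H}\|y\|_{L/K}$, and
\begin{equation}\label{eq-product}
\langle xy,x'y'\rangle_{L/H}=\big\langle y,\langle x,x'\rangle_{K/H}\,y'\big\rangle_{L/K}.
\end{equation}
\end{lemma}

\begin{proof}
We have $xy\in U(H)'$, and $\alpha_{lk}(xy)=U_l\alpha_k(x)yU_l^*$ for $l\in L$ and $k\in K$. So \eqref{eq-weil} gives
\[
\int_{L/H}\|\alpha_l(xy)v\|^2\,d(lH)=\int_{L/K}\|T_xyU_l^*v\|^2\,d(lK)
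=\big(\langle y,\langle x,x\rangle_{K/H}\,y\rangle_{L/K}\,v\mid v\big).
\]
This proves the first two assertions, and \eqref{eq-product} follows on polarising first in $x$ and then in $y$.
\end{proof}

\section{A commutation relation}\label{sec-commute}

Elements of $B$ do not commute with functions on $G$, but the next proposition lets us reverse their order inside a closed span.

\begin{prop}\label{prop-commute}
Suppose that $H\subset K$ is an admissible pair of closed subgroups of $G$. Then
\[
[BC_c(G/H)]_{K/H}=[C_c(G/H)B]_{K/H}.
\]
\end{prop}

We first deal with the pair $\{e\}\subset G$. In this section we write $\CC$ for $C_c(G)$.

\begin{lemma}\label{lem-base}
We have $[B\CC]_G=[\CC B]_G$.
\end{lemma}

\begin{proof}
For $\xi\in L^2(G)$, define $V_\xi:\HH\to\HH\otimes L^2(G)=L^2(G,\HH)$ by $V_\xi v=v\otimes\xi$, and let $\VV:=\{V_\xi:\xi\in L^2(G)\}$. For $g,\eta\in\CC$ we have $f_{g,\eta}(s)=\int_Gg(st)\overline{\eta(t)}\,dt$, so \eqref{eq-W} gives
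\[
(W^*V_gv\mid w\otimes\eta)=\int_G(\alpha_t(g)v\mid w)\overline{\eta(t)}\,dt=(T_gv\mid w\otimes\eta).
\]
Thus $T_g=W^*V_g$. Since $b\in B$ is fixed by $\alpha$, this and \eqref{eq-cov} give
\[
T_{bg}=(b\otimes1)T_g=W^*\delta_\lambda(b)V_g\quad\text{and}\quad T_{gb}=T_gb=W^*V_gb.
\]
The map $x\mapsto WT_x$ is isometric on $N_G$, and $\{V_g:g\in\CC\}$ is norm dense in $\VV$. So it suffices to show that $\delta_\lambda(B)\VV$ and $\VV B$ have the same closed span. Because $\lambda$ is nondegenerate, this follows from \eqref{eq-nondeg}:
\begin{align*}
\clsp\delta_\lambda(B)\VV&=\clsp\delta_\lambda(B)\big(1\otimes\lambda(C^*(G))\big)\VV\\
&=\clsp\big(B\otimes\lambda(C^*(G))\big)\VV=\clsp\VV B.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-commute}]
For $\phi\in C_c(G/H)$ and $k\in K$, let $M_k$ be the operator on $L^2(G,\HH)$ of multiplication by $t\mapsto\phi(t^{-1}k)$. For $x,y\in N_G$, define
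\[
\Phi_\phi(x,y):=T_x^*M_eT_y=\int_G\phi(t^{-1})\alpha_t(x^*y)\,dt.
\]
Left invariance of Haar measure gives $\alpha_k(\Phi_\phi(x,y))=T_x^*M_kT_y$. Since $M_k$ depends only on $kH$, we have $\Phi_\phi(x,y)\in U(H)'$. For $v\in\HH$, Tonelli's theorem gives
\begin{align}
\int_{K/H}\|T_x^*M_kT_yv\|^2\,d(kH)
&\leq\|x\|_G^2\int_G\int_{K/H}|\phi(t^{-1}k)|^2\,\|\alpha_t(y)v\|^2\,d(kH)\,dt\notag\\
&\leq\|P(|\phi|^2)\|_\infty\,\|x\|_G^2\,\|y\|_G^2\,\|v\|^2.\label{eq-estimate}
\end{align}
So $\Phi_\phi$ is a bounded sesquilinear map of $N_G\times N_G$ into $N_{K/H}$. For $b,c\in B$ we have
\begin{equation}\label{eq-balanced}
\Phi_\phi(xb,yc)=b^*\Phi_\phi(x,y)c\quad\text{and}\quad\Phi_\phi(bx,y)=\Phi_\phi(x,b^*y).
\end{equation}
For subsets $R$ and $S$ of $N_G$, let
\[
\Phi(R,S):=\{\Phi_\phi(x,y):\phi\in C_c(G/H),\ x\in R,\ y\in S\}.
\]

We claim that $[\Phi(\CC,\CC)]=[C_c(G/H)]$. If $f,g\in\CC$ and $u=\bar fg$, then $\Phi_\phi(f,g)$ is the convolution
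\[
u*\phi:s\mapsto\int_Gu(st)\phi(t^{-1})\,dt=\int_Gu(t)\phi(t^{-1}s)\,dt,
\]
which belongs to $C_c(G/H)$. Take $f=g=u^{1/2}$, where $u\geq0$ has integral $1$ and support shrinking to $e$. Then $u*\phi\to\phi$ uniformly, with supports in a fixed compact subset of $G/H$. If $\psi\in C_c(G/H)$ is $1$ on that subset, then \eqref{eq-bimod} gives
\[
\|u*\phi-\phi\|_{K/H}\leq\|u*\phi-\phi\|_\infty\|\psi\|_{K/H}\to0,
\]
and the claim follows.

Now we move $B$ from left to right, using \eqref{eq-balanced} and applying Lemma~\ref{lem-base} once in each variable:
\begin{align*}
[BC_c(G/H)]&=[\Phi(\CC B,\CC)]=[\Phi(B\CC,\CC)]\\
&=[\Phi(\CC,B\CC)]=[\Phi(\CC,\CC B)]=[C_c(G/H)B].\qedhere
\end{align*}
\end{proof}

\begin{remark}\label{rem-algebra}
The norm on $N_{H/H}$ is the operator norm. So taking $K=H$ gives $B_H=\clsp C_0(G/H)B$, and we recover Mansfield's result that $B_H$ is a $C^*$-algebra \cite[Proposition~8]{man}.
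\end{remark}

\section{Induction-in-stages}\label{sec-stages}

For an admissible pair $H\subset K$, Proposition~\ref{prop-commute} allows us to define
\begin{equation}\label{eq-X}
X_{K/H}:=[BC_c(G/H)]_{K/H}=[C_c(G/H)B]_{K/H}.
\end{equation}
Given $f\in C_c(G/H)$, we can choose a function in $C_c(G/K)$ which is $1$ on the image of the support of $f$. Hence
\begin{equation}\label{eq-cutoff}
C_c(G/H)C_c(G/K)=C_c(G/H).
\end{equation}

\begin{prop}\label{prop-module}
Suppose that $H\subset K$ is admissible. With the actions given by multiplication and the inner product $\langle\cdot,\cdot\rangle_{K/H}$, the space $X_{K/H}$ completes to a right-Hilbert $B_H$\,--\,$B_K$ bimodule. If $H$ is normal in $K$, then this completion is $Z_{G/K}^{G/H}(B,\delta)$.
\end{prop}

\begin{proof}
Write $X$ for $X_{K/H}$. The first description in \eqref{eq-X} gives $[BX]=X=[XC_0(G/K)]$, and the second gives $[C_0(G/H)X]=X=[XB]$. Thus $[B_HX]=X=[XB_K]$. By \eqref{eq-scalar},
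\[
\langle fb,gc\rangle_{K/H}=b^*P(\bar fg)c\quad\text{for $f,g\in C_c(G/H)$ and $b,c\in B$.}
\]
The functions $P(\bar fg)$ exhaust $C_c(G/K)$, so
\[
\clsp\langle X,X\rangle_{K/H}=\clsp BC_c(G/K)B=B_K.
\]
Together with \eqref{eq-bimod}, this proves the first assertion.

Now suppose that $H$ is normal in $K$, and let $D$ and $E$ be as in \S\ref{sec-def}. Set $Y:=\lsp B_HC_c(G/H)$, so that $D=\lsp Y^*Y\subset Y$. For $g\in C_c(G/H)$, the map $a\mapsto ag$ is continuous from $B_H$ to $N_{K/H}$ by \eqref{eq-bimod}. Both $C_c(G/H)B_H$ and $BC_c(G/H)$ span dense subspaces of $B_H$, and hence
\[
[D]=[Y]=[BC_c(G/H)C_c(G/H)]=X.
\]
Taking $\omega$ to be a vector functional in \eqref{eq-E} shows that $E(x^*y)=\langle x,y\rangle_{K/H}$ for $x,y\in Y$. So the two inner products agree on the dense subspace $D$, and
\[
\overline{E(D)}=\clsp\langle Y,Y\rangle_{K/H}=B_K.
\]
In both bimodules the actions are given by multiplication, so the completions coincide.
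\end{proof}

We may therefore write $Z_{G/K}^{G/H}(B,\delta)$ for the completion of $X_{K/H}$, and $\Ind_{G/K}^{G/H}$ for the associated induction process, for every admissible pair. When $H$ and $K$ are normal in $L$, all three bimodules in the next theorem are those of \cite{hkrw}. So the theorem includes \cite[Theorem~7.3]{hkrw} and the bimodule isomorphism established in its proof.

\begin{thm}\label{thm-main}
Let $\delta$ be a coaction of a locally compact group $G$ on a $C^*$-algebra $B$, and let $H\subset K\subset L$ be closed subgroups of $G$. Suppose that $H$ and $K$ are normal in $L$ or, more generally, that $H\subset K$ and $K\subset L$ are admissible. Then $x\otimes y\mapsto xy$ extends to an isomorphism
\[
Z_{G/K}^{G/H}(B,\delta)\otimes_{B_K}Z_{G/L}^{G/K}(B,\delta)\cong Z_{G/L}^{G/H}(B,\delta)
\]
of right-Hilbert $B_H$\,--\,$B_L$ bimodules. In particular, $\Ind_{G/K}^{G/H}\big(\Ind_{G/L}^{G/K}\pi\big)$ and $\Ind_{G/L}^{G/H}\pi$ are unitarily equivalent for every representation $\pi$ of $B\rtimes_{\delta,r}(G/L)$.
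\end{thm}

\begin{proof}
By Lemma~\ref{lem-product}, multiplication is a bounded bilinear map of $X_{K/H}\times X_{L/K}$ into $N_{L/H}$. We use the first description in \eqref{eq-X} for $X_{K/H}$ and the second for $X_{L/K}$. Then \eqref{eq-cutoff} gives
\begin{align*}
[X_{K/H}X_{L/K}]_{L/H}&=[BC_c(G/H)\,C_c(G/K)B]_{L/H}\\
&=[BC_c(G/H)B]_{L/H}=X_{L/H}.
\end{align*}
So $x\otimes y\mapsto xy$ maps the algebraic tensor product onto a dense subspace of $X_{L/H}$. It preserves inner products by \eqref{eq-product}, and it preserves both actions because multiplication of operators is associative. Hence it extends to an isomorphism of the completions. The map $x\otimes(y\otimes v)\mapsto xy\otimes v$, for $v\in\HH_\pi$, then extends to a unitary which intertwines the two induced representations.
\end{proof}

\begin{remark}
We have not used the normality of $\delta$. Admissibility is automatic for unimodular subgroups, so Theorem~\ref{thm-main} applies to every chain of closed subgroups in a discrete or compact group. The argument is specific to crossed products by coactions: it does not replace the results of \cite{hkrw} on general proper actions and naturality, and the imprimitivity theorem given there still relies on Rieffel's Morita equivalence.
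\end{remark}

\begin{thebibliography}{99}

\bibitem{bs} S. Baaj and G. Skandalis, \emph{Unitaires multiplicatifs et dualit\'e pour les produits crois\'es de $C^*$-alg\`ebres}, Ann. Sci. \'Ecole Norm. Sup. \textbf{26} (1993), 425--488.

\bibitem{be} A. Buss and S. Echterhoff, \emph{Weakly proper group actions, Mansfield's imprimitivity and twisted Landstad duality}, Trans. Amer. Math. Soc. \textbf{368} (2016), 249--280.

\bibitem{enchilada} S. Echterhoff, S. Kaliszewski, J. Quigg and I. Raeburn, \emph{A categorical approach to imprimitivity theorems for $C^*$-dynamical systems}, Mem. Amer. Math. Soc. \textbf{180} (2006), no.~850.

\bibitem{ekr} S. Echterhoff, S. Kaliszewski and I. Raeburn, \emph{Crossed products by dual coactions of groups and homogeneous spaces}, J. Operator Theory \textbf{39} (1998), 151--176.

\bibitem{folland-aha} G. B. Folland, \emph{A Course in Abstract Harmonic Analysis}, CRC Press, Boca Raton, 1995.

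\bibitem{folland-ra} G. B. Folland, \emph{Real Analysis}, second edition, Wiley, New York, 1999.

\bibitem{hkrw} A. an Huef, S. Kaliszewski, I. Raeburn and D. P. Williams, \emph{Fixed-point algebras for proper actions and crossed products by homogeneous spaces}, arXiv:0907.0681.

\bibitem{hrman} A. an Huef and I. Raeburn, \emph{Mansfield's imprimitivity theorem for arbitrary closed subgroups}, Proc. Amer. Math. Soc. \textbf{132} (2004), 1153--1162.

\bibitem{kqrold} S. Kaliszewski, J. Quigg and I. Raeburn, \emph{Duality of restriction and induction for $C^*$-coactions}, Trans. Amer. Math. Soc. \textbf{349} (1997), 2085--2113.

\bibitem{kqrproper} S. Kaliszewski, J. Quigg and I. Raeburn, \emph{Proper actions, fixed-point algebras and naturality in nonabelian duality}, J. Funct. Anal. \textbf{254} (2008), 2949--2968.

\bibitem{man} K. Mansfield, \emph{Induced representations of crossed products by coactions}, J. Funct. Anal. \textbf{97} (1991), 112--161.

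\bibitem{meyer} R. Meyer, \emph{Generalized fixed point algebras and square-integrable group actions}, J. Funct. Anal. \textbf{186} (2001), 167--195.

\bibitem{mrw} R. Meyer, S. Roy and S. L. Woronowicz, \emph{Quantum group-twisted tensor products of $C^*$-algebras}, arXiv:1305.0635.

\bibitem{quigg} J. Quigg, \emph{Landstad duality for $C^*$-coactions}, Math. Scand. \textbf{71} (1992), 277--294.

\bibitem{tfb} I. Raeburn and D. P. Williams, \emph{Morita Equivalence and Continuous-Trace $C^*$-Algebras}, Math. Surveys and Monographs, vol.~60, Amer. Math. Soc., Providence, 1998.

\bibitem{proper} M. A. Rieffel, \emph{Proper actions of groups on $C^*$-algebras}, Mappings of Operator Algebras, Progr. Math., vol.~84, Birkh\"auser, Boston, 1990, pp.~141--182.

\bibitem{integrable} M. A. Rieffel, \emph{Integrable and proper actions on $C^*$-algebras, and square-integrable representations of groups}, Expo. Math. \textbf{22} (2004), 1--53.

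\bibitem{vaes} S. Vaes, \emph{A new approach to induction and imprimitivity results}, J. Funct. Anal. \textbf{229} (2005), 317--374.

\end{thebibliography}

\end{document}
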